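\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[On the dimension of the endomorphism algebra of a GGGR]{On the dimension of the endomorphism algebra of a generalised Gelfand-Graev representation}
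\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G^F$ be a finite reductive group over $\F_q$ in good characteristic, and let $\Gamma_u$ be the generalised Gelfand-Graev representation attached to a unipotent element $u$. M. C. Clarke has shown that, if $G$ has a connected centre, then $\dim \End \Gamma_u$ is a monic polynomial in $q$ of degree $\dim C_G(u)$. We give a shorter proof which does not use Lusztig's formula for the character of $\Gamma_u$. An elementary count of double cosets gives the leading term, and polynomiality follows from the uniqueness of the solution of a linear system. Split and non-split groups are treated together. We also apply the argument to groups with a disconnected centre.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Generalised Gelfand-Graev representations were introduced by N. Kawanaka in \cite{Kawa}. There is one, $\Gamma_u$, for each class of unipotent elements $u$ of a finite reductive group $G^F$. In \cite[Theorem 3.1]{Cl} M. C. Clarke has proved that, when the centre of $G$ is connected, the dimension of the endomorphism algebra of $\Gamma_u$ is a monic polynomial in $q$ of degree $d = \dim C_G(u)$. He substitutes G. Lusztig's character formula (\cite[Theorem 7.3]{Lus}, valid for large $p$) into the inner product and bounds the degrees of the resulting terms, first in the principal block of the generalised Springer correspondence and then in the other blocks. Non-split groups require a second formula, due to F. Digne, G. Lehrer and J. Michel (\cite{DLM}). Their later work on inner products (\cite{DLM2}) also rests on Lusztig's formula, which J. Taylor (\cite{Tay}) has extended to small characteristics.

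In this paper we prove Clarke's theorem, for all good primes, without a character formula. There are two independent steps. The first shows that the dimension is $q^d + O(q^{d-1})$. By Mackey's formula it counts certain double cosets. Those in the open Bruhat cell give the main term, and the other cells contribute less because the labels of a weighted Dynkin diagram are at most $2$. Thus the degree and the leading coefficient are found with no reference to blocks, Green functions or sheaves. It then suffices to know that the dimension is \emph{some} rational function of $q$. This is the second step. The character of $\Gamma_u$ is the unique solution of a linear system whose coefficients are rational in $q$ up to harmless scalars, and we never have to solve that system.

For regular $u$, the use of double cosets goes back to the proofs that ordinary Gelfand-Graev representations are multiplicity-free; see \cite[\S 14]{St}. The idea of determining the character from its support and its Fourier transform is Lusztig's (\cite{Lus}). Our second step quotes the standard facts on generalised Green functions collected in Theorem \ref{Green}. These are deep, but none of them mentions $\Gamma_u$, and the earlier proof needs them too, either directly or as ingredients of Lusztig's formula.

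The rest of this section fixes conventions. Section \ref{Mackey} contains the first step. Section \ref{Fourier} contains the second step and the main theorem, and ends with the case of a disconnected centre.

Throughout, $G$ is a connected reductive group over $\F_q$ with Frobenius endomorphism $F$, and the characteristic $p$ is good for $G$. We put $\gl = \Lie(G)$, denote its nilpotent variety by $\gl_{\nil}$, and write $g \cdot x$ for the adjoint action. We identify $\bar{\Q}_l$ with $\C$. The character of $\Gamma_u$ is $\gamma_u$, so that $\dim \End_{\bar{\Q}_l G^F} \Gamma_u = \la \gamma_u, \gamma_u \ra$.

\subsection{Polynomials in $q$} \label{labels}

We use the conventions of \cite[\S 1.1]{Cl}. The root datum $(X,Y,\Phi,\check{\Phi})$ and the automorphism $F_0$ of it induced by $F$ are fixed, while $q$ runs over the powers of good primes. If $\Phi$ has a component of type $E_8$, the residue of $q$ modulo $3$ is fixed as well. A quantity is a \emph{polynomial} (or \emph{rational function}) \emph{in $q$} if a single polynomial (or rational function) gives its value for all these $q$.

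Suppose that $X/\Z\Phi$ is torsion-free, so that $Z(G)$ is connected. An $F$-stable unipotent class $C$ of $G$ is specified by its weighted Dynkin diagram. Let $u_1 \in C^F$ be a split element (see \cite[\S 5]{Sho}). Then $F$ acts trivially on $A(u_1) = C_G(u_1)/C_G^{\circ}(u_1)$, and this group does not depend on $q$. The $G^F$-classes in $C^F$ are represented by the twists $u_a$ of $u_1$, where $a$ runs over the conjugacy classes of $A(u_1)$. The diagram and the class of $a$ form the \emph{label} of $u_a$. For the class $E_8(b_6)$ with $q \equiv -1 \pmod 3$ there is no split element, and one takes $u_1$ in the unique $G^F$-class for which $F$ acts trivially on $A(u_1) \cong S_3$.

\subsection{The characters $\gamma_u$} \label{def}

We recall the construction (see \cite[\S 2]{Lus}, \cite[\S\S 3--5]{Tay}, \cite[\S 6]{BDT}) under the hypothesis
\begin{equation} \tag{$*$}
p \text{ is very good for } G, \quad \text{or} \quad G = \GL_n.
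\end{equation}
Very good means good and prime to $n$ for each component of type $A_{n-1}$. The construction is compatible with direct products and with passage to the adjoint group, so this case will suffice.

Fix a non-degenerate invariant symmetric bilinear form $\kappa$ on $\gl$ and a Springer isomorphism $\phi$ from the unipotent variety to $\gl_{\nil}$, both defined over $\F_q$, as in \cite{Tay}. For large $p$ one may take $\phi = \log$. Fix also a non-trivial additive character $\psi$ of $\F_q$.

Let $u \in G^F$ be unipotent, let $e = \phi(u)$, and let $\lambda$ be the inverse of a cocharacter associated with $e$ and defined over $\F_q$. Write $\gl(i)$ for its weight spaces and $d_i = \dim \gl(i)$. Let $P$ and $P^-$ be the parabolic subgroups with Lie algebras $\gl(\ge 0)$ and $\gl(\le 0)$, and let $L = P \cap P^-$. For $i \ge 1$, let $U_i$ be the normal subgroup of $P$ generated by the root subgroups of weight at least $i$. The Dynkin-Kostant theory in good characteristic (\cite{Pre}, \cite[\S 3]{Tay}) gives the following.

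\begin{enumerate}[(D1)]
\item $e \in \gl(-2)$, $C_G(e) \subset P^-$, and $P^- \cdot e$ is dense in $\gl(\le -2)$.
\item If $\lambda$ is dominant for a simple system, then $\la \alpha, \lambda \ra \in \{0,1,2\}$ for every simple root $\alpha$.
\end{enumerate}

By (D1), the orbit $L \cdot e$ is dense in $\gl(-2)$, nilpotent orbits are stable under non-zero scalars, and
\[ d := \dim C_G(u) = d_0 + d_1 = \dim P - \dim U_2. \]
The map $\phi$ sends $U_2$ onto $\gl(\ge 2)$ and induces an isomorphism of groups $U_2/U_3 \cong \gl(2)$. Hence the formula $\theta_y(x) = \psi(\kappa(y, \phi(x)))$ defines an $L^F$-equivariant isomorphism $y \mapsto \theta_y$ from $\gl(-2)^F$ onto the character group $\Xi$ of $U_2^F/U_3^F$. The generalised Gelfand-Graev character is
\begin{equation} \label{gggr}
\gamma_u = q^{-d_1/2} \Ind_{U_2^F}^{G^F} \theta_e .
\end{equation}

\section{The leading term: Mackey's formula} \label{Mackey}

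In this section $F$ and $Z(G)$ are arbitrary, and no labels are needed. All implied constants depend only on the root datum.

\begin{theorem} \label{Leading}
Assume $(*)$. For every unipotent element $u \in G^F$,
\[ \la \gamma_u, \gamma_u \ra = q^d + O(q^{d-1}), \qquad d = \dim C_G(u). \]
\end{theorem}

\begin{proof}
Recall that a connected $F$-stable subgroup of $G$ of dimension $m$ has between $(q-1)^m$ and $(q+1)^m$ rational points, and exactly $q^m$ if it is unipotent.

Put $H = U_2^F$ and $\theta = \theta_e$. Call $g \in G^F$ \emph{relevant} if $\theta$ and ${}^g\theta$ agree on $H \cap {}^gH$. By (\ref{gggr}) and Mackey's formula, $q^{d_1} \la \gamma_u, \gamma_u \ra$ is the number of double cosets $HgH$ with $g$ relevant. Thus
\begin{equation} \label{count}
\la \gamma_u, \gamma_u \ra = q^{-d_1} \sum_{g \text{ relevant}} \frac{|H \cap {}^gH|}{|H|^2}.
\end{equation}

Let $T$ be a maximally split maximal torus of $L$. By the Bruhat decomposition, $G^F$ is the disjoint union of boundedly many double cosets $P^F n P^F$ with $n \in N_G(T)^F$. Fix one, and put $m_i = \dim (U_i \cap {}^nU_i)$. The groups $U_i \cap {}^nU_i$ and $P \cap {}^nP$ are connected. A root fails to occur in $P \cap {}^nP$ precisely when its negative occurs in $U_1$ or in ${}^nU_1$, so
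\begin{equation} \label{dimP}
\dim (P \cap {}^nP) = \dim G - (2 \dim U_1 - m_1) = d_0 + m_1.
\end{equation}

Each $g \in P^F n P^F$ equals $a^{-1} n b$ for exactly $|(P \cap {}^nP)^F|$ pairs $(a,b) \in P^F \times P^F$. Conjugation by $a$ takes $H \cap {}^gH$ to $K = H \cap {}^nH$, and $g$ is relevant if and only if ${}^a\theta$ and ${}^{nb}\theta$ agree on $K$. Let $\pi_n$ be the proportion of pairs $(a,b)$ for which they agree. Then $P^F n P^F$ contributes
\begin{equation} \label{cell}
q^{-d_1} \, \frac{|P^F|^2 \, |K| \, \pi_n}{|H|^2 \, |(P \cap {}^nP)^F|} = q^{\,d - m_1 + m_2} \, \pi_n \, \bigl(1 + O(q^{-1})\bigr)
\end{equation}
to (\ref{count}).

By (\ref{dimP}), $PnP$ has codimension $m_1$ in $G$. The rational points of the open double coset form a single $P^F$-double coset, by the Lang-Steinberg theorem. So $m_1 = 0$ for exactly one of our representatives $n$. For this one $K = 1$ and $\pi_n = 1$, and (\ref{cell}) is $q^d + O(q^{d-1})$. It remains to prove, when $m_1 > 0$, that
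\[ \pi_n = O(q^{m_3 - m_2}) \qquad \text{and} \qquad m_3 < m_1, \]
for then (\ref{cell}) is $O(q^{d - m_1 + m_3}) = O(q^{d-1})$.

The pairs $(\xi, \xi') \in \Xi \times \Xi$ such that $\xi$ and ${}^n\xi'$ agree on $K$ form the annihilator of the image of the homomorphism
\[ K \longrightarrow H/U_3^F \times H/U_3^F, \qquad x \longmapsto (x, \, n^{-1} x^{-1} n). \]
The kernel is $(U_3 \cap {}^nU_3)^F$, so these pairs make up a proportion $q^{m_3 - m_2}$ of $\Xi \times \Xi$. Now $({}^a\theta, {}^b\theta)$ is uniformly distributed on $\Omega \times \Omega$, where $\Omega \subset \Xi$ is the $P^F$-orbit of $\theta$. Hence
\[ \pi_n \le \bigl(|\Xi|/|\Omega|\bigr)^2 q^{m_3 - m_2}. \]
Since $L \cdot e$ is dense in $\gl(-2)$, the group $C_L(e)$ has dimension $d_0 - d_2$. It is the image of $C_G(e)$ under $P^- \to L$, so it has at most $|A(u)| = O(1)$ components. Therefore $|\Xi|/|\Omega| \le q^{d_2} |C_L(e)^F| / |L^F| = O(1)$, which proves the first claim.

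For the second, put $\mu = {}^n\lambda$. Then $m_i$ is the number of roots $\alpha$ for which both $\la \alpha, \lambda \ra$ and $\la \alpha, \mu \ra$ are at least $i$. Take a large integer $N$ and a simple system for which $N\lambda - \mu$ is dominant. Then $\lambda$ is dominant too. As $m_1 > 0$, some positive root is positive on $\mu$, and hence so is some simple root $\alpha$. From $\la \alpha, N\lambda - \mu \ra \ge 0$ we get $\la \alpha, \lambda \ra > 0$, so $\la \alpha, \lambda \ra \in \{1,2\}$ by (D2). Thus $\alpha$ is counted by $m_1$ but not by $m_3$.
\end{proof}

\section{Polynomiality: the Fourier transform} \label{Fourier}

We now come to Clarke's theorem, which is to be read with the conventions of Subsection \ref{labels}.

\begin{theorem} \label{Main}
Assume that $X/\Z\Phi$ is torsion-free, and let $u \in G^F$ be a unipotent element with a fixed label. Then there is a monic polynomial $f \in \Q[x]$ of degree $\dim C_G(u)$ such that $\dim \End_{\bar{\Q}_l G^F} \Gamma_u = f(q)$ for all $q$.
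\end{theorem}

We first state the results that we quote. Assume $(*)$. For $G^F$-invariant functions $f, h$ on $\gl^F$, set
\[ \la f, h \ra = \frac{1}{|G^F|} \sum_{x \in \gl^F} f(x) \ov{h(x)}, \qquad
\wh{f}(x) = q^{-\dim G/2} \sum_{y \in \gl^F} \psi(\kappa(x,y)) f(y). \]
Using $\phi$, we regard unipotently supported class functions on $G^F$ as functions on $\gl^F$ which vanish outside $\gl_{\nil}$. This preserves inner products.

Consider the $F$-stable pairs $\iota = (C_\iota, \mathcal{E}_\iota)$ consisting of a nilpotent orbit and an irreducible equivariant local system on it. The generalised Springer correspondence (\cite{Lus84}) divides them into blocks, and the pairs and blocks are indexed independently of $q$. Each block is attached to a Levi subgroup; we write $r$ for the dimension of its centre. Let $\cY_\iota$ and $\cX_\iota$ be the characteristic functions of $\mathcal{E}_\iota$ and of its intersection cohomology complex, extended by zero and normalised as in \cite[24.2]{Lus86} by means of the preferred extensions.

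\begin{theorem} \label{Green}
With this notation, the following hold.
\begin{enumerate}[{\em (i)}]
\item The $\cY_\iota$ with $C_\iota = C$ form a basis of the invariant functions on $C^F$.
\item The transition matrix from $(\cY_\iota)$ to $(\cX_\iota)$ is unitriangular. Both it and the matrix $(|G^F| \la \cY_\iota, \cY_{\iota'} \ra)$ vanish between different blocks, and their entries are polynomials in $q$ with rational coefficients.
\item For each block there is a scalar $\zeta$ of absolute value $1$, which may depend on $q$, such that for all $\iota$ in the block
\[ \wh{\cX}_\iota = \zeta \, \varepsilon_\iota \, q^{(\dim C_\iota - \dim C_{\iota^*} - r)/2} \, \cX_{\iota^*} \quad \text{on } \gl_{\nil}^F. \]
The permutation $\iota \mapsto \iota^*$ of the block and the signs $\varepsilon_\iota$ are independent of $q$.
\item Let $G$ be simple adjoint or $\GL_n$, and let $\rho_\iota$ be the character of $A(u_1)$ corresponding to $\mathcal{E}_\iota$. Then $\cY_\iota(u_a) = \nu_\iota \rho_\iota(a)$, where $|\nu_\iota| = 1$. If $\iota$ and $\iota'$ have the same orbit and the same block, then $\nu_{\iota'}/\nu_\iota$ is independent of $q$.
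\end{enumerate}
\end{theorem}

Parts (i) and (ii) come from the Lusztig-Shoji algorithm (\cite[\S 24]{Lus86}; see also \cite[\S 2]{DLM2}). Part (iii) is in \cite[7.2, 8.7]{Lus} for large $p$; for the primes allowed by $(*)$, see \cite[\S 6.2]{Let} and \cite[\S 11]{Tay}. Part (iv) is the basic property of split elements (\cite{BeSp}, \cite[\S 5]{Sho}, \cite{Sho2}; the results are assembled in \cite{Tay2}). It is the only place where the residue of $q$ modulo $3$ matters.

\subsection{The proof of Theorem \ref{Main}} \label{proof}

Let $\cC_s$ be the space of invariant functions on $\gl^F$ supported on the nilpotent orbits of dimension at most $s$. The next lemma is essentially due to Lusztig, who argues with Slodowy slices (cf.\ \cite[\S\S 2, 6]{Lus}). We give a direct proof.

\begin{lemma} \label{evaluation}
Assume $(*)$. Let $u \in G^F$ be unipotent, $e = \phi(u)$ and $s = \dim G \cdot e$. Then $\gamma_u \in \cC_s$, and
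\[ \la \wh{f}, \gamma_u \ra = q^{-d/2} f(e) \qquad \text{for all } f \in \cC_s. \]
\end{lemma}

\begin{proof}
By (\ref{gggr}), $\gamma_u$ is supported on $G \cdot \gl(\ge 2)$. This set has dimension at most $\dim G/P + \dim U_2 = s$, so $\gamma_u \in \cC_s$.

The orthogonal complement of $\gl(\ge 2)$ is $\gl(\ge -1)$. Putting $S = e + \gl(\ge -1)$, we obtain from Frobenius reciprocity that
\begin{equation} \label{slice}
\la \wh{f}, \gamma_u \ra = \frac{q^{-d_1/2}}{|U_2^F|} \sum_{x \in \gl(\ge 2)^F} \wh{f}(x) \, \psi(-\kappa(e,x)) = q^{-(d_1 + \dim G)/2} \sum_{y \in S^F} f(y).
\end{equation}

Let $y \in S^F$ with $f(y) \ne 0$. We claim that $y \in U_1 \cdot e$. The curve $y_t = t^2 \lambda(t) \cdot y$ lies in $S \cap G \cdot y$ for $t \ne 0$, and extends to $t = 0$ with $y_0 = e$. So $e$ lies in the closure of $G \cdot y$. As $\dim G \cdot y \le s$, it follows that $G \cdot y = G \cdot e$. The set $U_1 P^- \cdot e$ is an open neighbourhood of $e$ in this orbit. Hence, for some $t \ne 0$, we have $y_t = v \cdot z$ with $v \in U_1$ and $z \in \gl(\le -2)$. Since $U_1$ preserves $S$, we get $z \in S \cap \gl(\le -2) = \{e\}$. Therefore $y = (\lambda(t)^{-1} v \lambda(t)) \cdot e$, as claimed.

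By (D1) the stabiliser of $e$ in $U_1$ is trivial. So $(U_1 \cdot e)^F = U_1^F \cdot e$, and the last sum in (\ref{slice}) equals $|U_1^F| f(e) = q^{(\dim G - d_0)/2} f(e)$.
\end{proof}

\begin{proposition} \label{rational}
Assume $(*)$, and fix the weighted Dynkin diagram of $u$. Then $\la \gamma_u, \gamma_u \ra$ is a linear combination of the products
\begin{equation} \label{products}
\ov{\cY_\iota(u)} \, \cY_{\iota'}(u) \qquad (\iota, \iota' \text{ in the same block}),
\end{equation}
with coefficients which are rational functions in $q$.
\end{proposition}

\begin{proof}
Keep the notation of the lemma. The pairing $(f,h) \mapsto \la \wh{f}, h \ra$ is non-degenerate on $\cC_s$. Indeed, given $f \ne 0$, choose a unipotent element $v$ with $f(v) \ne 0$ whose class has maximal dimension. The lemma, applied to $v$, shows that $\gamma_v \in \cC_s$ and $\la \wh{f}, \gamma_v \ra \ne 0$.

By Theorem \ref{Green}(i), the $\cY_\iota$ with $\dim C_\iota \le s$ form a basis of $\cC_s$; we use only these indices. By (ii) and (iii), the matrices $(\la \cY_\iota, \cY_{\iota'} \ra)$ and $(\la \wh{\cY}_\iota, \cY_{\iota'} \ra)$ vanish between different blocks. Since orbits have even dimension, on a given block they have the form $\Lambda$ and $\zeta q^{-r/2} B$ respectively, where the entries of $\Lambda$ and $B$ are rational functions in $q$ with rational coefficients. By non-degeneracy, $B$ is invertible for every $q$ under consideration.

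Write $\gamma_u = \sum \ov{c_\iota} \, \cY_\iota$. For each block, form the column vectors $\mathbf{c} = (c_\iota)$ and $\mathbf{y} = (\cY_\iota(u))$. The lemma says that $\zeta q^{-r/2} B \mathbf{c} = q^{-d/2} \mathbf{y}$. As $|\zeta| = 1$, we conclude that
\[ \la \gamma_u, \gamma_u \ra = \sum_{\text{blocks}} {}^t\ov{\mathbf{c}} \, \Lambda \, \mathbf{c}
= \sum_{\text{blocks}} q^{\,r-d} \; {}^t\ov{\mathbf{y}} \; {}^tB^{-1} \Lambda B^{-1} \, \mathbf{y}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We first show that there is an $R \in \C(x)$ such that
\begin{equation} \label{goal}
\la \gamma_u, \gamma_u \ra = R(q) \text{ for all } q, \qquad R(q)/q^d \to 1 \text{ as } q \to \infty.
\end{equation}
Suppose that $G$ is $\GL_n$, or is simple adjoint and not of type $A$. Then $(*)$ holds for every good prime. The products (\ref{products}) are independent of $q$ by Theorem \ref{Green}(iv), so (\ref{goal}) follows from Proposition \ref{rational} and Theorem \ref{Leading}.

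The usual reduction gives the general case. As $Z(G)$ is connected, the map $G^F \to G_{\ad}^F$, $g \mapsto \bar{g}$, is surjective with kernel $Z(G)^F$, and it is bijective on unipotent elements. By (\ref{gggr}), $\gamma_u(v) = |Z(G)^F| \, \gamma_{\bar{u}}(\bar{v})$ for unipotent $v$, whence
\[ \la \gamma_u, \gamma_u \ra = |Z(G)^F| \, \la \gamma_{\bar{u}}, \gamma_{\bar{u}} \ra. \]
Here $|Z(G)^F|$ is a monic polynomial in $q$ of degree $\dim Z(G)$. So (\ref{goal}) holds for $G$ if and only if it holds for $G_{\ad}$. In particular it holds for all simple adjoint groups, including those of type $A$. Finally, $G_{\ad}^F$ is a direct product of groups $G_i(\F_{q^{k_i}})$ with $G_i$ simple adjoint, and $\gamma_{\bar{u}}$ is the corresponding outer product. This proves (\ref{goal}).

We finish with the division argument also used in \cite[\S 2]{Cl}. The function $R$ takes integer values at infinitely many integers. It is therefore fixed by every automorphism of $\C$, and so lies in $\Q(x)$. Write $R = f + R_0$, where $f \in \Q[x]$ and $R_0$ vanishes at infinity. The numbers $R_0(q)$ have bounded denominators and tend to $0$, so $R_0 = 0$. By (\ref{goal}), $f$ is monic of degree $d$.
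\end{proof}

\subsection{Groups with a disconnected centre}

Now allow $X/\Z\Phi$ to have torsion. Following \cite[\S 3.3]{Cl}, restrict $q$ to an infinite set $D$ on which the component groups of the split elements, together with their $F$-actions, are constant. The second part of a label is then an $F$-conjugacy class of the component group. We keep the convention for $E_8$, and we take $D$ to consist of powers of very good primes; in \cite{Cl} the primes are assumed large. The functions $\cY_\iota$ have been determined in this generality by F. L\"ubeck and T. Shoji (\cite{LuSh}), except possibly on one class of the simply connected group of type $E_7$.

\begin{theorem} \label{DThm}
Let $u \in G^F$ be a unipotent element with a fixed label. If a component of $u$ lies in the class of type $E_7$ left open in \cite{LuSh}, assume that the products {\em (\ref{products})} are constant on $D$. Then, for $q \in D$, $\dim \End_{\bar{\Q}_l G^F} \Gamma_u$ is given by a monic polynomial in $\Q[x]$ of degree $\dim C_G(u)$.
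\end{theorem}

\begin{proof}
Parts (i)--(iii) of Theorem \ref{Green} hold on $D$, and the proofs of Theorem \ref{Leading} and Proposition \ref{rational} make no use of the centre. So (\ref{goal}), and with it the result, follows once the products (\ref{products}) are known to be constant on $D$.

These products factorise over the simple factors of the simply connected cover of the derived group. A factor of the form $|\cY_\iota(u)|^2$ does not depend on the normalisation of $\cY_\iota$, and is determined by the action of $F$ on $A(u)$. By the description of the blocks in \cite{Lus84} and \cite{Spa}, two distinct pairs in a block of a simple group can share an orbit only if the block comes from an adjoint, symplectic or special orthogonal group, or if the type is $E_7$. The conclusion of Theorem \ref{Green}(iv) holds in these cases as well: see \cite{Sho2} for the classical groups, and \cite{LuSh} for $E_7$ outside the excepted class.
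\end{proof}

\begin{rmk}
We have not verified the extra assumption for the excepted class. The proof in \cite{Cl} needs it too, since it takes the values of the $\cY_\iota$ to be independent of $q$. The question does not arise in Theorem \ref{Main}, and Theorem \ref{Leading} holds for that class unconditionally.
\end{rmk}

\end{document}
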